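# Removing rationality from the Fukaya–Legendrian and Fukaya–sheaf comparisons

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $R$ be the Novikov ring with real coefficients. Write $v$ for its valuation, $\mathfrak m$ for its maximal ideal and $R_T$ for its fraction field. A complex is *almost zero* if $\mathfrak m$ kills its cohomology. An $R$-linear functor is *almost fully faithful* if its maps on morphism complexes have almost zero cones. We write $X/T^E$ for the cone of $T^E\colon X\to X$.

A *brane* is a compact immersed Lagrangian with a bounding cochain, and $\mathcal F$ denotes the Fukaya category over $R$. Conventions are in §2.

### Known results

Kuwagaki, Petr and Shende [KPS] prove two comparison theorems.

First, let $\pi\colon V\to B$ be a prequantization bundle, with $B$ monotone of minimal Chern number $\ne1$. Call a Legendrian $\Lambda\subset V$ *admissible* if $\pi|_\Lambda$ has only transverse double points and its chord lengths lie in $\mathbb Z\cup(\mathbb R\setminus\mathbb Q)$. For such $\Lambda$, their Theorem 1.4 recovers the Fukaya category from Chekanov–Eliashberg algebras:
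$$\mathcal F(\pi|_\Lambda)\simeq\mathcal C(\Lambda):=R\otimes_{\mathbb Z[\mathbb R_{\ge0}]}\overline{\big(\varinjlim \operatorname{Mod}^{fd}\mathcal A_{\frac1n\mathbb Z\cdot\Lambda}\big)[\vec{\mathbb Q}/\mathbb Z]}.\tag{1.1}$$
Second, their Theorems 1.1 and 9.1 embed the Fukaya category of finitely many mutually rational Lagrangians in a Weinstein manifold with $c_1=0$ almost fully faithfully into microsheaves.

Both results require a Legendrian lift to a circle bundle. This is a strong restriction: in an exact manifold it fails for a generic deformation of any embedded Lagrangian with $b_1\ge2$.

Ike and Kuwagaki [IK, §1.2] conjecture that the sheaf embedding exists without rationality. The known cases that they record are the rational case [KPS] and Viterbo's quantization of exact Lagrangians [Vi]. The latter was recently made into a coherent functor in [GVZ]. Both [IK] and [GVZ] mention further work in progress, but I know of no proof beyond the rational case. Approximate generation theorems are known for exact Lagrangians in cotangent bundles and in some monotone examples [ABC, GVZ].

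### New results

**Theorem A.** *Let $B$ be a connected closed or Liouville symplectic manifold. Let $K$ be any brane and $L$ any embedded brane. For all $E,\eta>0$, the endomorphism $T^\eta$ of $L/T^E$ factors through a twisted complex of finitely many Hamiltonian images of $K$. These images can be chosen in general position.*

No monotonicity, integrality or rationality is assumed. Taking $K$ rational extends both comparison theorems to non-rational Lagrangians. Call a functor *$(E,\eta)$-fully faithful* if $T^\eta$ kills the kernels and cokernels of the maps it induces on the cohomology of morphism complexes modulo $T^E$.

**Corollary B.** *Let $L_1,\dots,L_r$ be arbitrary pairwise transverse embedded branes in $B$.*

1. *In the setting of (1.1), suppose some admissible $\Lambda$ projects to an unobstructed Lagrangian. Then there are admissible links $\Lambda_1\subset\Lambda_2\subset\cdots$, each a finite union of images of $\Lambda$ under strict contact isotopies, and an almost fully faithful functor*
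$$\mathcal F(L_1,\dots,L_r)\longrightarrow\operatorname{Mod}\big(\varinjlim_m\mathcal C(\Lambda_m)\big).$$
*For given $E,\eta$ and large $m$, the functor to $\operatorname{Mod}\mathcal C(\Lambda_m)$ is $(E,\eta)$-fully faithful.*
2. *Suppose $B$ is Weinstein with $c_1=0$ and contains a rational embedded brane. For all $E,\eta$, there is an $(E,\eta)$-fully faithful functor from $\mathcal F(L_1,\dots,L_r)$ to modules over a full subcategory of microsheaves with finitely many objects.*

The existence hypotheses say only that the corresponding theorems of [KPS] are not vacuous on $B$.

In cotangent bundles we obtain actual sheaves, for all immersed branes. The category $\mathcal T(M)$ defined in §5 is the Novikov-sheaf model of the equivariant Tamarkin category [Ku, KZ].

**Theorem C.** *Let $M$ be a closed connected oriented manifold and $\mathbb L$ any finite collection of pairwise transverse compact immersed Lagrangians in $T^*M$. There is an almost fully faithful $R$-linear functor*
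$$\mathcal F(\mathbb L)\to\mathcal T(M),\qquad L\mapsto F_L .$$
*The sheaf $F_L$ is simple along $L$ in the sense of §5.4. In particular, its microsupport is exactly $L$.*

This proves the embedding conjectured in [IK] for compact Lagrangians in these cotangent bundles.

**Scope.** Theorems A and C do not use [KPS]. Corollary B uses its theorems as stated, with scalars extended to $\mathbb R$, and so inherits their hypotheses on $B$. I work with real coefficients and $\mathbb Z/2$-gradings, without local systems. I do not characterize the essential images.

**Credit for ideas.** Testing against graphs is due to Viterbo [Vi], lenses to Guillermou–Viterbo [GV], and separation by the Legendre transform to Tamarkin [Ta]. Working modulo a small power of $T$ is a form of Guillermou's doubling [Gu]. Approximate retracts appear in [ABC]. Proposition 5.4 is an analogue of the intersection estimate in [IK].

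## 2. Input from Floer theory

Fix a compatible almost complex structure $J$, convex at infinity, and a background class. Lagrangians are nonempty, compact, oriented, relatively spin and immersed with transverse double points. We use the same letter for a brane and its Lagrangian.

We use the category of [FOOO, AJ] in the form given in [Fu], and only through the following properties.

**(F1) The category** [Fu, Theorem 1.3, §§3, 14]. A finite pairwise transverse collection defines a unital $\mathbb Z/2$-graded $A_\infty$-category over $R$ whose objects are its branes. Three members of the collection may share a point. For $L\ne L'$, $CF(L,L')$ is free on the intersection points. The complex $CF(L,L)$ is built on differential forms and double points.

Enlarging the collection or changing auxiliary choices gives a fully faithful comparison functor. For a countable collection we take the homotopy colimit, and chain-level statements refer to a finite stage. On exact graded embedded Lagrangians with zero bounding cochain, these constructions preserve degree and action.

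**(F2) Energy.** Each brane $L$ has a *gap* $\beta>0$, independent of the collection. Its bounding cochain is divisible by $T^\beta$, and nonconstant holomorphic spheres and polygons with boundary on $L$ alone have area at least $\beta$. If $E$ is below the gaps involved, a term $T^Eq$ occurs in $\mu^d(p_1,\dots,p_d)$, $d\le3$, only if there is a stable $J$-holomorphic polygon of area $E$ with these corners.

This follows from Gromov compactness and the definition of the operations and comparison functors by moduli spaces of polygons.

**(F3) Constant triangles.** Let $L_0,L_1,L_2$ pass through a point $p$ that is not a double point of any of them. Write their tangent planes as graphs of differentials of quadratic forms $Q_0,Q_1,Q_2$. If
$$\operatorname{ind}(Q_0-Q_1)+\operatorname{ind}(Q_1-Q_2)=\operatorname{ind}(Q_0-Q_2),$$
then the coefficient of $p$ in $\mu^2(p,p)$ is $\pm1$ modulo $\mathfrak m$.

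Indeed, the constant triangle has index zero and injective linearization, so it is regular. The condition holds whenever $Q_0-Q_1$ or $Q_1-Q_2$ is positive definite and sufficiently small.

**(F4) Hamiltonian invariance** [Fu, Theorem 15.5]. A Hamiltonian isotopy $\varphi$ takes a brane $L$ to a brane $\varphi L$. If $a$ exceeds the sum of the Hofer lengths of $\varphi$ and $\psi$, there are even cohomology classes $\varphi L\rightleftarrows\psi L$ whose two composites are $T^a$. By Gromov compactness, the gap of $\varphi L$ is uniform for $C^\infty$-small Hamiltonians. In the exact embedded case, the zero bounding cochain is preserved.

We also use the interior and boundary monotonicity lemmas for holomorphic curves [Si].

## 3. Floer theory at low energy

Fix a brane $K$, neighbourhoods $U'\Subset U$ of it, and a primitive $\lambda$ of $\omega$ on $U$ that vanishes on $K$. Choose $\epsilon_0>0$ below the gaps of all small Hamiltonian images of $K$. By monotonicity, we may assume that every polygon of area less than $\epsilon_0$ with boundary in $U'$ lies in $U$. Put $\theta=\epsilon_0/100$.

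A *neighbour* of $K$ is a brane $\varphi K\subset U'$ together with a primitive $\sigma$ of $\lambda$ on it. We require that $\varphi$ be generated by a $C^\infty$-small Hamiltonian and have length less than $\theta/2$. We also require that $|\sigma|\le\theta$ and that $\sigma$ agree on the two branches at each double point.

A generator $p\in CF(K_0,K_1)$ has *action* $A(p)=\sigma_0(p)-\sigma_1(p)$. We order boundary conditions so that Stokes' formula for a polygon in $U$ reads
$$\text{area}=A(\text{output})-\sum A(\text{inputs}).\tag{3.1}$$

The terms of energy less than $\epsilon_0$ in $\mu^1,\mu^2,\mu^3$ therefore have energy at most $8\theta$. Hence they satisfy by themselves the $A_\infty$-relations with at most three inputs. In the basis $T^{A(p)}p$ their coefficients are real. They define an $\mathbb R$-linear cohomology category $\mathcal G$, with finite-dimensional morphism spaces, on any transverse collection of neighbours.

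**Lemma 3.1.** *Any two objects of $\mathcal G$ are isomorphic.*

*Proof.* By (F4), there are even cocycles $c,c'$ over $R$ whose products are cohomologous to $T^a$ for some $a\le\theta$. Give $T^Ep$ the *weight* $E-A(p)$. Elements over $R$ have weights at least $-2\theta$. The low-energy terms preserve weight, and all other terms raise it by at least $\epsilon_0-8\theta$.

Write $c=\sum T^wc_w$ with $c_w$ of weight zero. For $w\le3\theta$, $c_w$ is a cocycle of $\mathcal G$. Put $\gamma=\sum_{w\le3\theta}T^w[c_w]$ and define $\gamma'$ likewise. Comparing weights at most $a$ shows that $\gamma\gamma'$ and $\gamma'\gamma$ have the form $T^a(1+\text{terms of positive valuation})$.

So $\gamma$ is an isomorphism in $\mathcal G\otimes R_T$. Being an isomorphism is a Zariski-open condition and $\mathbb R$ is infinite, so there is one in $\mathcal G$. ∎

If all relevant actions are nonnegative, a weight-zero cochain is defined over $R$. Cochain identities in $\mathcal G$ among such cochains hold in $\mathcal F/T^{\epsilon_0}$. Rescaling an isomorphism and its inverse gives:

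**(3.2)** If the actions between $K_0$ and $K_1$ lie in an interval of length $a$, there are classes $K_0\rightleftarrows K_1$ in $\mathcal F/T^{\epsilon_0}$ with composites $T^a$.

**Lemma 3.2.** *Let $K_*$ be a neighbour, $N_*$ a brane, and $D$ a closed disc in $N_*$ lying in $U'$. Suppose $\partial D$ misses $K_*$ and the double points of $N_*$. Suppose also that a primitive of $\lambda|_D$ agrees with $\sigma_*$ on $D\cap K_*$.*

*For small $\epsilon>0$, the following holds for all neighbours $K_i$ close enough to $K_*$ and all small enough Hamiltonian perturbations $N$ of $N_*$, with nearby primitives. Let $C_D(K_i,N)$ be the span of the intersection points in $D$.*

1. *Modulo $T^\epsilon$, both $C_D$ and the span of the other generators are preserved by $\mu^1$ and by products with $CF(K_j,K_i)$. On $C_D$ the exponents obey (3.1).*
2. *The cohomology $H_D(K_i,N)$ of the weight-zero complex is a functor on $\mathcal G$.*
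3. *Suppose $D$ meets $K_*$ transversely in one point. Then $C_D(K_i,N)$ has one generator $p_i$ and zero differential modulo $T^\epsilon$. An isomorphism of $\mathcal G$ that is defined over $R$ acts by*
$$p_i\mapsto\kappa\,T^{A(p_j)-A(p_i)}p_j \pmod{T^\epsilon},\qquad\kappa\in\mathbb R^\times .$$

*The same statements hold for $CF(N,K_i)$.*

*Proof.* Consider a strip or triangle with one side on $N$ and area below the gap of $N$. That side has no bubbles attached, so it lifts to a path in the domain of $N$.

If the path meets $\partial D$, the curve passes through the centre of a ball of fixed radius that meets one sheet of $N$ and no $K_i$. Monotonicity gives a uniform lower bound for its area. Below this bound, a curve with one corner in $D$ has that whole side in $D$, and so lies in $U$. This proves (1).

All the actions involved tend to zero as $K_i\to K_*$ and $N\to N_*$. Once they are below $\epsilon/100$, the terms of energy less than $\epsilon$ satisfy the module relations by themselves. This proves (2). Statement (3) follows because functors preserve isomorphisms. ∎

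## 4. Proofs of Theorem A and Corollary B

The idea is to factor a small power of $T$ on $L$ into maps that each move $L$ only inside a ball. We then show that the cone of each map is approximately the cone of a map between two Hamiltonian images of $K$.

### Step 1: local models

Identify a neighbourhood of $L$ with a disc bundle in $T^*L$, with canonical primitive $\lambda$. For small $f$, the graph $L_f$ of $df$, with primitive $f$, is a neighbour of $L$.

Let $x\in L$. Any two embedded Lagrangian germs in $B$ are related by a Hamiltonian diffeomorphism, so some Hamiltonian image of $K$ coincides with $L$ near $x$. Choose small concentric closed coordinate balls $Z\Subset D$ about $x$, and a small smooth convex function $\chi\ge0$ vanishing exactly on $Z$.

A further isotopy gives an image $K^x$ that equals the graph of $-d\chi$ near a box $O=D\times\{|\xi|\le r\}$. For $K^x$, use a neighbourhood $U'\supset O$ and a primitive equal to $\lambda+d\chi$ near $O$. In $O$, a neighbour of $K^x$ is the graph of $d(g-\chi)$, with primitive $g$. Its intersection points with $L_f$ in $O$ have action $f-g+\chi$, for either primitive of $\omega$.

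Cover $L$ by the interiors of finitely many such balls $Z_1,\dots,Z_m$, with corresponding branes $K^j$. Let $\rho_j$ be a subordinate partition of unity. Choose $\epsilon_0$ such that $E/\epsilon_0$ is an integer and §3 applies to $L$ and to every $K^j$. Choose it also so that Lemma 3.2 holds with $\epsilon=\epsilon_0$ for the pairs $(L,K^j)$ and $(K^j,L)$ and their discs in $O$.

Fix $j$. Let $\zeta$ be a cutoff supported inside $D$ and equal to $1$ on a ball slightly larger than $Z$. Given a small $f$, a point $y_0\in Z$ and a small $\tau>0$, define a neighbour $\widetilde K$ of $K^j$, unchanged outside $O$, by
$$g=\zeta\cdot(f-\tau|y-y_0|^2).\tag{4.1}$$
Then $f-g+\chi$ has exactly one critical point, a nondegenerate minimum at $y_0$.

By Lemmas 3.1 and 3.2(2), applied in both variables, the local cohomology $H_D(L',K')$ is therefore one-dimensional for all close neighbours $L'$ of $L$ and $K'$ of $K^j$. After shifting $K^j$, it is even.

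### Step 2: families and test objects

Fix a sufficiently small $\delta\in(0,1/8)$. For $s\in[0,1]$, put
$$f_s=\delta\big((1-s)\rho_j+\rho_{j+1}+\dots+\rho_m\big),\qquad L_s=L_{f_s}.$$
As $j$ runs from $1$ to $m$, these paths lead from the constant $\delta$ to the constant $0$. Let $K_s$ be the neighbour of $K^j$ given by $g=\zeta f_s$.

Over $Z$, the Lagrangians $L_s$ and $K_s$ coincide in $O$. Away from the part of $O$ over $\operatorname{supp}\rho_j$, both families and their primitives are independent of $s$. For $s\le s'$, the actions for $(L_s,L_{s'})$ and $(K_s,K_{s'})$ lie in $[0,\delta(s'-s)]$. The points of $L_s\cap K_{s'}\cap O$ lie where $\zeta=1$, so they have action $f_s-f_{s'}+\chi\ge0$.

Fix $\eta'>0$. For each of the four ends $X\in\{L_0,L_1,K_0,K_1\}$, choose a neighbour $N_X$ so close to $X$ that the actions between them lie in $(-\eta',\eta')$. By parametric transversality and Fubini's theorem, we may assume that each $N_X$ misses the double points of $K^j$ and is transverse to $L_s$ and $K_s$ for all $s$ outside a compact null set.

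Subdivide $[0,1]$ by points $s_i$ into *bad* and *good* intervals. The bad intervals cover a neighbourhood of the null set and have total length less than $\eta'$. Each good interval is so short that Lemma 3.2(3) applies throughout it, for each $N_X$ and each of its intersection points with $L_{s_*}$ or $K_{s_*}$, where $s_*$ is a nearby transverse parameter. This is possible by compactness. Each good interval has its own constant $\epsilon$, which we take to be $\epsilon_0$ divided by an integer.

Now replace $L_{s_i},K_{s_i}$ by generic approximations $L'_i,K'_i$. Do this for all $j$ at once, using the same approximation of $L_s$ where two paths meet, and $L$ itself at the two extreme ends. The notation $o(1)$ refers to the limit in which these approximations converge, with all earlier choices fixed.

Adjust the primitives by $o(1)$ constants so that the actions for $(L'_i,L'_{i+1})$ and $(K'_i,K'_{i+1})$ are nonnegative. Arrange the same in $O$ for $(L'_i,K'_i)$ and $(L'_i,K'_{i+1})$. This is possible because these ordered pairs form no directed cycle.

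### Step 3: the squares

Work in $\overline{\mathcal F}=\mathcal F/T^{\epsilon_0}$. Lemma 3.1 gives weight-zero cocycles $c_i^L,c_i^K$ that are isomorphisms in the respective categories $\mathcal G$. Let $u_i$ be a weight-zero cocycle generating $H_D(L'_i,K'_i)$. Consider the square
$$\begin{array}{ccc}L'_i&\xrightarrow{\ c_i^L\ }&L'_{i+1}\\ {\scriptstyle u_i}\downarrow\ \ &&\ \ \downarrow{\scriptstyle u_{i+1}}\\ K'_i&\xrightarrow{\ c_i^K\ }&K'_{i+1}.\end{array}$$
Both composites are nonzero in the one-dimensional space $H_D(L'_i,K'_{i+1})$. After rescaling the $u_i$ successively by real numbers, the composites differ by the boundary of a weight-zero cochain. That cochain is defined over $R$, because the actions are nonnegative.

So the square commutes up to homotopy in $\overline{\mathcal F}$. Let $\Xi_i$ be its total cone. Pasting the squares gives a square whose total cone $\Xi$ is an iterated extension of the $\Xi_i$.

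### Step 4: $\Xi$ is small

Let $N$ be one of the test objects $N_X$. On a bad interval, $c_i^L$ and $c_i^K$ are invertible up to $T^{\delta(s_{i+1}-s_i)+o(1)}$. Hence $T^{4\delta(s_{i+1}-s_i)+o(1)}$ kills $H\overline{\mathcal F}(N,\Xi_i)$.

We claim that on a good interval $T^{o(1)}$ kills this group. It suffices to prove this modulo $T^\epsilon$, because the complex has a finite filtration with that reduction as its graded pieces.

Modulo $T^\epsilon$, the differentials on the four Floer complexes with $N$ vanish, and $c_i^L,c_i^K$ act diagonally. Let $I$ index the intersection points in $O$ lying over the interior of $Z$. This index set is the same for the $L$-family and the $K$-family. By Lemma 3.2(3), the diagonal entries outside $I$ have valuation $o(1)$, since the families are constant there.

The $I\times I$ block of the action of $u_i$ is diagonal. Indeed, a triangle joining two different points of $I$ has a side on $N$ that leaves a fixed disc, so the monotonicity bound of Lemma 3.2 applies.

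To estimate the diagonal entry at $p\in N\cap L'_i$, take $\widetilde K$ as in (4.1), passing through $p$, with $\tau=o(1)$. Perturb it generically away from $p$ and include it in the collection. After changing its primitive by $o(1)$, there is an isomorphism $c\colon K'_i\to\widetilde K$ of $\mathcal G$ defined over $R$. Let $\tilde u$ be the unique generator of $C_D(L'_i,\widetilde K)$. Then
$$\mu^2(u_i,c)=\kappa T^{o(1)}\tilde u,\qquad\kappa\ne0 .$$
By (F3), the coefficient of $p$ in $\mu^2(p,\tilde u)$ is a unit. Since $c$ acts diagonally, associativity shows that the diagonal entry of $u_i$ at $p$ has valuation $o(1)$. The same argument applies to $u_{i+1}$.

Filter $\Xi_i$ by its three layers $L'_i$, $L'_{i+1}\oplus K'_i$ and $K'_{i+1}$. The first page of the resulting spectral sequence is the cone of the map induced by $u$,
$$\operatorname{Cone}\big((c_i^L)_*\big)\to\operatorname{Cone}\big((c_i^K)_*\big).$$
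On both sides, the summands outside $I$ have cohomology killed by $T^{o(1)}$. The map between the $I$-summands is invertible up to $T^{o(1)}$. This proves the claim.

Adding exponents over the subdivision, we find that $T^{\eta'}$ kills $H\overline{\mathcal F}(N_X,\Xi)$ once the approximations are close enough. By (3.2), $T^{3\eta'}$ kills $H\overline{\mathcal F}(X',\Xi)$ for each of the four vertices $X'$ of the pasted square. Since $\Xi$ is built from these vertices,
$$T^{12\eta'}\,\mathrm{id}_\Xi=0.\tag{4.2}$$

### Step 5: conclusion

Restriction of scalars sends a brane $X$ of $\overline{\mathcal F}$ to the $\mathcal F$-module $X/T^{\epsilon_0}$. Apply it, and pass to the Verdier quotient by the $K$-vertices of the $m$ pasted squares. There, (4.2) says that $T^{12\eta'}$ kills the cone of the top arrow of each pasted square.

Let $c$ be the composite of these $m$ arrows. Then $T^b$ kills its cone, where $b=12m\eta'$. Hence $T^b=cz$ for some endomorphism $z$ of $L/T^{\epsilon_0}$.

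On the other hand, $c$ has weight zero between two copies of $L$ whose primitives differ by $\delta+o(1)$. So $c=T^{\delta/2}y$ for a cocycle $y$. If $b<\delta/2$, then
$$T^b\big(1-T^{\delta/2-b}yz\big)=0 .$$
The factor in parentheses is invertible, because $T^{\epsilon_0}=0$ on this object. Thus $T^b$ kills $L/T^{\epsilon_0}$ in the quotient.

The object $L/T^E$ is an extension of $E/\epsilon_0$ copies of $L/T^{\epsilon_0}$, so $T^{bE/\epsilon_0}$ kills it. The constants $m,\epsilon_0,\delta$ were fixed before $\eta'$, so we can arrange $b<\delta/2$ and $bE/\epsilon_0\le\eta$. Finally, a morphism that vanishes in a Verdier quotient factors through the subcategory. This proves Theorem A. ∎

### Proof of Corollary B

Apply Theorem A to each $L_i$ with $E=m$ and $\eta=1/m$, taking $K$ to be the given rational brane. Accumulating the images gives finite generic families $\mathcal K_1\subset\mathcal K_2\subset\cdots$.

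Let $\mathcal C$ be a category of branes containing $\mathcal K_m$, and put $Y_X=CF(-,X)|_{\mathcal C}$. The exact functor
$$Q(X)=\operatorname{Cone}\big(CF(X,L_j)\to\hom_{\mathcal C}(Y_X,Y_{L_j})\big)$$
vanishes on $\mathcal K_m$ by Yoneda's lemma. So $T^{1/m}$ is zero on $Q(L_i)/T^m$. It is also zero on $Q(L_i)/T^E$ for $E\le m$, which is a summand of $(Q(L_i)/T^m)/T^E$. Thus $Y$ is $(E,1/m)$-fully faithful.

If $\mathcal C$ contains every $\mathcal K_m$, then $Q(L_i)/T$ is almost zero. The complex $Q(L_i)$ is derived $T$-complete, since Floer complexes are. So $R\mathrm{Hom}(\mathfrak m,Q(L_i))$ is complete and vanishes modulo $T$. It is therefore zero, which means that $Q(L_i)$ is almost zero.

For (1), Hamiltonian isotopies of $B$ lift to isotopies of $V$ that preserve the contact form, and hence chord lengths. Lift the members of $\mathcal K_m$ in this way. Rotate the lifts generically by the Reeb flow, so that all chords between different lifts have irrational length. Their union $\Lambda_m$ is admissible. Now apply (1.1), with the transition functors corresponding to the inclusions of Fukaya categories.

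For (2), the members of $\mathcal K_m$ are mutually rational. Apply [KPS, Theorem 1.1] and induce modules along the resulting functor. This changes morphism complexes only by almost isomorphisms. ∎

## 5. Sheaves

### 5.1 The category

Complexes are $\mathbb Z/2$-graded and functors are derived. Put $e=(R_T/\mathfrak m)[-1]$. The natural map $e\to R$ gives $e\otimes e\cong e$. Moreover, $e\otimes N=0$ exactly when $N/T^\epsilon$ is almost zero for one, equivalently every, $\epsilon>0$.

Let $\mathcal T(M)$ be the derived $\infty$-category of sheaves of $R$-modules on $M$, modulo the sheaves killed by $e$. Its morphism complexes $\operatorname{Hom}(F,G)=R\mathrm{Hom}(e\otimes F,G)$ are derived complete. Tensor products, pullbacks and proper pushforwards descend to it. Put $\mathcal D=\mathcal T(\mathrm{pt})$. As in §4, a complete complex that vanishes in $\mathcal D$ is almost zero.

For $N\in\mathcal D$, let $H(N)=H^*(e\otimes N)$. We use two measures of size:

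- $|N|=\inf\{a\ge0:T^aH(N)=0\}$.
- $\ell(N)$ is the normalized length of $H(N)$ [NR]. Normalized length is additive in exact sequences, continuous under increasing unions, and equal to $\inf v(I)$ on $R/I$.

Both are subadditive in exact triangles and vanish only when $N=0$.

Write $N\preceq N'$ if $T^\eta\,\mathrm{id}_N$ factors through $N'$ for every $\eta>0$. Write $N\approx N'$ if also $N'\preceq N$. These relations are preserved by $R$-linear functors. If $N\preceq N'$, then $\ell(N)\le\ell(N')$, since $H(N)$ is the increasing union of the modules $T^\eta H(N)$, each a subquotient of $H(N')$.

For continuous $f$, let $\mathcal O_f$ be the subsheaf of the constant sheaf $R_T$ with stalks $T^{f(x)}\mathfrak m$. Then $\mathcal O_f\otimes\mathcal O_g=\mathcal O_{f+g}$, and $\mathcal O_0$ is the unit $\mathbf 1$. For $f\le g$, define
$$G(f)=\operatorname{Hom}(\mathcal O_f,G),\qquad G[f,g]=\operatorname{Cone}\big(G(f)\to G(g)\big),\qquad C(f,g)=\mathcal O_f/\mathcal O_g .$$
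In $\mathcal D$ we have $G(f)=\Gamma(M,\mathcal O_{-f}\otimes G)$. The dual of $C(f,g)$ is $C(-g,-f)[-1]$. Hence $G[f,g]=\Gamma(M,C(-g,-f)\otimes G)$ depends only on the data near $\operatorname{supp}(g-f)$.

### 5.2 Recognizing sheaves

Let $\mathcal S\subset C^\infty(M)$ be dense and closed under adding constants. Let $\mathcal P$ be the $R$-linear category with objects $\mathcal S$, morphisms $\mathcal P(f,g)=T^{\max(g-f)}R$, and multiplication as composition. Then $f\mapsto\mathcal O_f$ is a functor on $\mathcal P$.

A right $\mathcal P$-module $Y$ has maps $Y(f)\to Y(g)$ for $f\le g$. The composite $Y(f)\to Y(f+a)\cong Y(f)$ is $T^a$. For lower semicontinuous $h\colon M\to(-\infty,\infty]$, put
$$Y(h)=\operatorname*{colim}_{f\in\mathcal S,\ f<h}Y(f)\in\mathcal D .$$
This extends $Y$, commutes with directed suprema, and gives $Y(\infty)=0$. Define $Y[f,g]$ as above. Comparing a function with its translates gives:

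**(5.1)** We have $|Y[f,g]|\le2\|g-f\|_\infty$. If the vertices of an arrow or square of functions move by at most $\eta$, then $T^{2\eta}$ on the old total cone factors through the new one.

Call $Y$ *excisive* if, for all continuous $f,g$, it sends the square with vertices $\min(f,g),f,g,\max(f,g)$ to a pushout.

**Proposition 5.1.** *If $Y$ is excisive and $G=Y\otimes_{\mathcal P}\mathcal O$, then the unit $Y(f)\to G(f)$ is an isomorphism in $\mathcal D$.*

*Proof.* The module $G(-)$ is excisive, since $\mathcal O_f+\mathcal O_g=\mathcal O_{\min(f,g)}$ and $\mathcal O_f\cap\mathcal O_g=\mathcal O_{\max(f,g)}$. So the cone $N$ of the unit is excisive.

For closed $Z\subset M$, let $\iota_Z$ be $0$ on $Z$ and $\infty$ elsewhere. Since $\Gamma(M,-)$ preserves colimits and $R_T=0$ in $\mathcal D$, we have $G(\iota_Z)=\Gamma(Z,G)$.

The map $Y(\iota_x)\to G_x$ is an isomorphism. Indeed, both sides commute with colimits in $Y$, and for $Y=\mathcal P(-,g)$ the map is the equality
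$$\bigcup_{f(x)<0}T^{\max(g-f)}R=T^{g(x)}\mathfrak m .$$

Now fix $f$. The functor $Z\mapsto e\otimes N(f+\iota_Z)$ vanishes on $\emptyset$ and satisfies Mayer–Vietoris. Its value on $Z$ is the colimit of its values on closed neighbourhoods of $Z$. A functor on compact sets with these properties is given by a sheaf [Lu, Theorem 7.3.4.9]. This sheaf has zero stalks, so it is zero. Taking $Z=M$ finishes the proof. ∎

### 5.3 Microsupport

Let $\Omega\subset T^*M$ be open. An *$\Omega$-lens* is a pair of smooth functions $f\le g$ such that the segment $[df(x),dg(x)]$ lies in $\Omega$ for all $x\in\operatorname{supp}(g-f)$. In a chart we require that support to be compact. Say that $SS(G)$ misses $\Omega$ if $G[f,g]=0$ for every $\Omega$-lens. This is the lens description of microsupport [GV, §3], written in our model.

The condition is local in $\Omega$. Indeed, given an open cover of $\Omega$, cut the path from $f$ to $g$ into short steps, and cut each step by a fixed fine partition of unity. Each resulting lens belongs to one member of the cover. So $SS(G)$ is a well-defined closed set.

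**Lemma 5.2.**

1. *If $(f,g)$ is a lens avoiding the zero section, then $\mathbf 1[f,g]=0$.*
2. *Let $q=|y|^2$ in a chart, and let $\rho$ be a radial cutoff equal to $1$ near $0$. Then $\mathbf 1[q,q+\epsilon\rho]\cong R/T^\epsilon$ for small $\epsilon$.*
3. *If $SS(G)$ lies in the zero section over an open set, then $G$ is locally constant there.*

*Proof.* As a sheaf of real vector spaces, $C(-g,-f)=\bigoplus_c\mathbb R_{\{f\le c<g\}}$, where the summand indexed by $c$ is spanned by $T^{-c}$.

(1) Put $f_s=f+s(g-f)$. The flow of $-(g-f)\nabla f_s/|\nabla f_s|^2$ carries $\{f>c\}$ onto $\{f_s>c\}$. So the inclusion $\{f>c\}\subset\{g>c\}$ is isotopic through open embeddings to a diffeomorphism. It therefore induces an isomorphism on compactly supported cohomology.

(2) The set $\{q\le c<q+\epsilon\rho\}$ is a closed ball for $0\le c<\epsilon$. Otherwise it is empty or a half-open annulus, and contributes nothing. So restriction to the stalk at $0$ gives the required $R$-linear isomorphism.

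(3) Take a small closed ball $Z$ and an interior point $x$. Choose $\rho\ge0$ vanishing exactly on $Z$, and radial with positive derivative on a collar outside $Z$. Let $\zeta$ be a cutoff equal to $1$ near $Z$ and supported in $Z$ together with this collar. Put $\rho'=\rho+\delta\zeta|y-x|^2$ with $\delta$ small.

For every $k$, the pair $(k\rho,k\rho')$ is a uniform limit of lenses avoiding the zero section. To see this, add a small positive multiple of $\zeta|y-x|^2$ to both functions and flatten their difference near $x$. The derivatives in the direction $y-x$ are then positive on the support of the difference.

Hence $G(k\rho)\cong G(k\rho')$ by (5.1). Letting $k\to\infty$ gives $\Gamma(Z,G)\cong G_x$, so $G$ is constant inside $Z$. ∎

Let $p_1,p_2$ be the projections of $\mathbb R^n_y\times\mathbb R^n_\xi$. Define the Legendre transform by $\widehat F=p_{2!}(\mathcal O_{-\xi\cdot y}\otimes p_1^*F)$. By base change, the transform of $C(-g,-f)\otimes G$ has stalk
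$$G[f+\xi\cdot y,\ g+\xi\cdot y]\quad\text{at }\xi.\tag{5.2}$$

**Lemma 5.3.** *The Legendre transform is an equivalence, and $SS(F)\subset\mathbb R^n\times\operatorname{supp}\widehat F$.*

*Proof.* Compose its kernel with $\mathcal O_{\xi\cdot y}[n]$. The composite has stalk $\Gamma_c(\mathbb R^n_\xi,\mathcal O_{\xi\cdot z})[n]$ at $(y,y+z)$.

For $z\neq0$, the quotient $R_T/\mathcal O_{\xi\cdot z}$ is, over $\mathbb R$, a sum of constant sheaves on closed half-spaces. These have no compactly supported cohomology, so the stalk vanishes in $\mathcal D$. On the diagonal the composite kernel is $\mathbf 1$. The other composite is computed in the same way.

For a lens $(f,g)$, inversion and the projection formula give $F[f,g]=\Gamma_c(\widehat F\otimes W)[n]$, where $W$ has stalks $\mathbf 1[f-\xi\cdot y,g-\xi\cdot y]$. If the lens avoids $\mathbb R^n\times\operatorname{supp}\widehat F$, these stalks vanish on $\operatorname{supp}\widehat F$ by Lemma 5.2(1). ∎

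### 5.4 A Morse inequality

Write $\Gamma_h$ for the graph of $dh$. Say that $F$ is *simple along $L$* if $SS(F)\subset L$ and the following rank-one condition holds. Suppose $\Gamma_h\pitchfork L$, and let $\rho\ge0$ be smooth, equal to $1$ near the projection of one intersection point and to $0$ near the projections of the others. Then, for small $\epsilon$ and up to shift,
$$F[h,h+\epsilon\rho]\approx R/T^\epsilon .$$
Such lenses exist arbitrarily near every point of $L$, so $SS(F)=L$.

Say that $L,L'$ are in *general position* if they are transverse, their intersection points are not double points and have distinct projections, and $L\to M$ is a local diffeomorphism at each of them.

**Proposition 5.4.** *Let $F,G$ be simple along $L,L'$ in general position. For small $\epsilon$,*
$$\ell\big(\operatorname{Hom}(F,G)/T^\epsilon\big)\le\epsilon\cdot\#(L\cap L').$$

*Proof.* We suppress shifts. Fix $x\in M$ and a chart centred at $x$. Let $\phi$ be a cutoff equal to $1$ on a ball $W$ about $x$, and put $F_1=C(-a\phi,0)\otimes F$. On $W$ we have $F_1=F/T^a$.

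Let $\Sigma\subset\mathbb R^n_\xi$ be an open set containing $L\cap T_x^*M$. If first $\operatorname{supp}\phi$ and then $a$ are small enough, (5.2) shows that $\widehat F_1$ has compact support in $\Sigma$. Below, $C=C(f,g)$ with $f,g$ sufficiently $C^1$-small and $\operatorname{supp}(g-f)\subset W$.

*Case 1: no point of $L\cap L'$ lies over $x$.* Choose $\Sigma$ with closure disjoint from $L'\cap T_x^*M$. By (5.2), the transform of $C^\vee\otimes G$ vanishes on $\Sigma$. Lemma 5.3 gives $\operatorname{Hom}(F_1,C^\vee\otimes G)=0$. This object is $\operatorname{Hom}(F\otimes C,G)/T^a$, so
$$\operatorname{Hom}(F\otimes C,G)=0\quad\text{in }\mathcal D.\tag{5.3}$$

*Case 2: a point $p\in L\cap L'$ lies over $x$.* Choose $h$ with $\Gamma_h=L$ near $p$ and $\Gamma_h\pitchfork L'$. After tensoring with $\mathcal O_{-h}$, we may assume $h=0$.

Take $\Sigma=\Sigma'\sqcup\Sigma''$. Here $\Sigma'$ is a small ball about $0$, and $\Sigma''$ contains the rest of $L\cap T_x^*M$ and has closure disjoint from $L'\cap T_x^*M$. Splitting $\widehat F_1$ gives $F_1=F'\oplus F''$. As in Case 1, $\operatorname{Hom}(F''\otimes C,G)=0$.

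Over $W$, Lemma 5.3 gives $SS(F')\subset L\cap(W\times\Sigma')$, which is the zero section. By Lemma 5.2(3), after shrinking $W$, the sheaf $F'$ is constant on $W$ with some stalk $N$.

Let $\rho$ be a radial cutoff at $x$ with very small support. Let $q$ equal $|y|^2$ near that support, with $\Gamma_q\pitchfork L$. Lemma 5.3 gives $F''[q,q+\epsilon\rho]=0$. So Lemma 5.2(2) and the simplicity of $F$ give
$$N/T^\epsilon\cong F_1[q,q+\epsilon\rho]\preceq(R/T^\epsilon)/T^a .$$
Put $C=C(0,\epsilon\rho)$. The simplicity of $G$ gives $\operatorname{Hom}(C,G)\preceq R/T^\epsilon$. Therefore
$$\operatorname{Hom}(F\otimes C,G)/T^a\cong\operatorname{Hom}\big(N,\operatorname{Hom}(C,G)\big)\preceq\operatorname{Hom}(N/T^\epsilon,R)\preceq(R/T^\epsilon)/T^a .$$
For $\epsilon\le a$, the map $T^a$ is zero on $C$ and on $R/T^\epsilon$. Taking its cone thus doubles the length on both sides, and so
$$\ell\big(\operatorname{Hom}(F\otimes C,G)\big)\le\epsilon.\tag{5.4}$$

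Finally, choose a partition of unity $\rho_1,\rho_2,\dots,\rho_k$. It begins with the disjointly supported cutoffs from Case 2, and each remaining member is supported in a ball from Case 1. Put $f_i=\epsilon(\rho_1+\dots+\rho_i)$. Then $\mathbf 1/T^\epsilon=C(0,\epsilon)$ is filtered by the sheaves $C(f_{i-1},f_i)$. Summing (5.3) and (5.4) proves the inequality. ∎

## 6. Proof of Theorem C

Use the background class pulled back from $w_2(M)$. Graphs carry their standard relative spin structures and zero bounding cochains.

### 6.1 The functor

Enlarge $\mathbb L$ to a countable pairwise transverse collection in three steps.

1. For each ordered pair in $\mathbb L$, including equal pairs, add pairs of Hamiltonian perturbations in general position, with Hofer lengths tending to zero. To obtain these, first make the two Lagrangians transverse away from their double points. Then apply one generic small Hamiltonian diffeomorphism to both.
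2. For each added pair $(L,L')$ and each $p\in L\cap L'$, add a graph $\Gamma_{f_p}$ through $p$. Choose its tangent plane to be a small positive definite perturbation of $T_pL$, so that (F3) applies to $(\Gamma_{f_p},L,L')$.
3. Add a countable dense set of graphs.

Let $\mathcal S$ be the set of primitives of the graphs added in steps 2 and 3.

Section 3 applies to all graphs at once, with $U=T^*M$ and $\epsilon_0=\infty$. Here $\mathcal G$ is $\mathbb Z$-graded, its complexes lie in nonnegative degrees, and $\mathcal G^0(\Gamma_f,\Gamma_f)=\mathbb R$. By Lemma 3.1, we can choose a degree-zero isomorphism from each graph to one fixed graph. This gives isomorphisms
$$c_{fg}=\sum_p n_pT^{(f-g)(p)}p,\qquad n_p\in\mathbb R,$$
compatible with composition. When $f-g$ is constant, $c_{fg}$ is $T^{f-g}$ times the unit.

If $v(r)\ge\max(g-f)$, then $rc_{fg}$ is defined over $R$. So $r\mapsto rc_{fg}$ is a functor from $\mathcal P$ to $H^0$ of the category of graphs. That category has no negative cohomology, so its truncation $\tau_{\le0}$ is equivalent to its $H^0$. The functor therefore lifts to $\mathcal P\to\mathcal F$. For a brane $L$, define
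$$Y_L(f)=CF(\Gamma_f,L),\qquad F_L=Y_L\otimes_{\mathcal P}\mathcal O .$$

### 6.2 The sheaf $F_L$

Suppose $\Gamma_h\pitchfork L$. For $f$ near $h$, let $A_i(f)$ be the local action of the $i$-th point of $\Gamma_f\cap L$. Lemma 3.2(3) gives $\epsilon_1>0$ and a neighbourhood $\mathcal U$ of $h$ with the following property. For $f\le g$ in $\mathcal S\cap\mathcal U$, the differentials vanish modulo $T^{\epsilon_1}$, and $Y_L(f)\to Y_L(g)$ has matrix
$$\operatorname{diag}\big(\kappa_iT^{A_i(g)-A_i(f)}\big)\pmod{T^{\epsilon_1}},\qquad\kappa_i\ne0,\quad A_i(g)-A_i(f)<\epsilon_1.\tag{6.1}$$
Such a matrix is an invertible matrix times the displayed diagonal one. So the map is injective, and the differential on its cokernel is zero. Approximating and using (5.1), we obtain, for all smooth $f\le g$ in $\mathcal U$,
$$Y_L[f,g]\approx\bigoplus_iR/T^{A_i(g)-A_i(f)},\tag{6.2}$$
with each summand in the parity of its generator.

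**Lemma 6.1.** *$Y_L$ is excisive.*

*Proof.* Approximate $\min(f,g)$, $(f-g)_+$ and $(g-f)_+$ by smooth functions. By (5.1), it suffices to treat the corners of a family
$$h+s\phi+t\psi,\qquad(s,t)\in[0,1]^2,$$
where $\phi,\psi\ge0$ have disjoint supports and $h$ is generic.

By parametric transversality, $\Gamma_{h+s\phi}\pitchfork L$ for $s$ outside a compact null set, and likewise for $\Gamma_{h+t\psi}$. Call the remaining values of $s$ and $t$ good. If both are good, then $\Gamma_{h+s\phi+t\psi}\pitchfork L$, because the supports are disjoint. Near such a parameter, each $A_i$ is independent of $s$ or independent of $t$.

Take a small rectangle near this parameter and approximate its corners in $\mathcal S$, preserving the inequalities. Reduce its total cone modulo $T^{\epsilon_1}$ and filter by the three layers of the square. By (6.1), the first page is a sum over $i$ of total complexes of squares of rank-one modules. In each square, two opposite arrows have valuation $o(1)$. So $T^{o(1)}$ kills the cohomology. By (5.1), the total cone of the rectangle itself is zero.

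By subdivision, the same holds for every closed rectangle of good parameters. Now take a closed interval of good values of $s$, and cover the bad values of $t$ by finitely many intervals of total length $\eta$. By (5.1), the total cone $\Xi$ over this vertical strip satisfies $|\Xi|\le4\eta\|\psi\|_\infty$. Since $\eta$ is arbitrary, $\Xi=0$. Covering the bad values of $s$ in the same way finishes the proof. ∎

Proposition 5.1 now gives isomorphisms in $\mathcal D$, natural in $L$:
$$\operatorname{Hom}(\mathcal O_f,F_L)\cong CF(\Gamma_f,L).\tag{6.3}$$

**Lemma 6.2.** *$F_L$ is simple along $L$.*

*Proof.* Let $(f,g)$ be a lens avoiding $L$. By (5.1), we may add a small function to both and assume $\Gamma_f\pitchfork L$. Along the segment from $f$ to $g$, the intersection points stay fixed and transverse, and their actions are constant. Subdividing the segment and applying (6.2) gives $F_L[f,g]=0$. Hence $SS(F_L)\subset L$.

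In the rank-one condition, exactly one action changes, and it changes by $\epsilon$. So that condition also follows from (6.2). ∎

### 6.3 Full faithfulness

First let $L,L'$ be branes on one of the added pairs in general position, and put $d=\#(L\cap L')$. Choose $\epsilon$ small enough for Proposition 5.4. Take it also below the gaps and the areas of all nonconstant strips and triangles for $L,L'$ and the graphs $\Gamma_{f_p}$. Then $CF(L,L')/T^\epsilon$ has zero differential and length $d\epsilon$.

Let $z_p\in CF(\Gamma_{f_p},L)$ and $z'_p\in CF(\Gamma_{f_p},L')$ be the generators at $p$. By (F2) and (F3),
$$\mu^2(z_p,q)\equiv\pm\delta_{pq}\,z'_p\pmod{T^\epsilon},\qquad p,q\in L\cap L'.$$
So the map
$$CF(L,L')\to\bigoplus_p\operatorname{Hom}\big(Y_L(f_p),Y_{L'}(f_p)\big)$$
is injective on cohomology modulo $T^\epsilon$. By (6.3), it factors through $\operatorname{Hom}(F_L,F_{L'})$. Hence
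$$H\big(CF(L,L')/T^\epsilon\big)\to H\big(\operatorname{Hom}(F_L,F_{L'})/T^\epsilon\big)$$
is injective. Its source has length $d\epsilon$. By Lemma 6.2 and Proposition 5.4, its target has length at most $d\epsilon$. So the cokernel has length zero, and
$$Q(L,L')=\operatorname{Cone}\big(CF(L,L')\to\operatorname{Hom}(F_L,F_{L'})\big)$$
vanishes in $\mathcal D$.

Now let $L,L'$ be arbitrary objects of $\mathcal F(\mathbb L)$. The construction $Q$ is an $R$-linear bifunctor. By (F4), for every $\eta>0$ the endomorphism $T^\eta$ of $Q(L,L')$ factors through the value of $Q$ on a pair in general position. That value is zero, so $Q(L,L')=0$ in $\mathcal D$. Since $Q(L,L')$ is derived complete, it is almost zero. Together with Lemma 6.2, this proves Theorem C. ∎
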